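\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\TJ}{\textsc{Token Jumping}}
\newcommand{\Is}{I_{\mathrm s}}
\newcommand{\It}{I_{\mathrm t}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}}

\title{The Kernel Exponent of Token Sliding\\ Is Quadratic in the Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \TS, one independent set of size $k$ must be turned into another by sliding tokens along edges, with no two tokens ever adjacent. Bartier, Bousquet and Mouawad asked whether this problem is as tractable on sparse graphs as \TJ, in which a token may move anywhere. The first case they singled out was bounded treewidth. \TJ\ is now known to have a linear kernel for every fixed treewidth, and a polynomial kernel on every biclique-free class. We show that both statements fail for sliding, and we find what replaces the first one: on graphs of treewidth $t$, the optimal kernel size for \TS\ is $k^{\Theta(t^2)}$. On a class of bounded expansion, the problem has no polynomial kernel at all. The lower bounds hold unless $\collapse$. They rest on a gadget, the airlock, which forces the tokens to assemble an instance in an empty part of the graph before they can use it.
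\end{abstract}

\section{Introduction}

A reconfiguration problem specifies two feasible states of a system and a set of elementary moves. It asks whether the moves lead from one state to the other through feasible states only. Physical systems usually allow only local moves, and one would like to know what this restriction costs. We measure this cost for independent sets. The survey~\cite{survey} gives background on the parameterized side of the area.

\paragraph{Independent set reconfiguration.}
Let $\Is$ and $\It$ be independent sets of size $k$ in a graph $G$, and place a token on each vertex of $\Is$. We want to bring the tokens to $\It$, one move at a time, so that they always occupy an independent set of size $k$. In \TJ\ a token may move to any vertex. In \TS, due to Hearn and Demaine~\cite{HD}, it must move along an edge. Both problems are $\mathsf{PSPACE}$-complete on graphs of bounded treewidth~\cite{Wrochna}. Sliding takes linear time on trees~\cite{trees}, but Mouawad and Siebertz~\cite{MS} recently proved it $\mathsf{PSPACE}$-complete at treewidth two. Throughout, the parameter is $k$.

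Jumping can be preprocessed very efficiently on sparse graphs. It is fixed-parameter tractable on planar graphs~\cite{IKO} and nowhere dense classes~\cite{LMPRS}, and it has a polynomial kernel on every class excluding a biclique as a subgraph~\cite{BMP}. It has a linear kernel on planar graphs~\cite{BC}. Bousquet, De Meyer and Pierron~\cite{BDP} obtained a linear kernel for every fixed treewidth and conjectured one for every proper minor-closed class.

The work closest to ours is that of Bartier, Bousquet and Mouawad~\cite{BBM}. They proved that \TS\ is fixed-parameter tractable on graphs of bounded degree, on planar graphs and on chordal graphs of bounded clique number. Graphs of girth five followed~\cite{girth5}. They proposed to carry the theory of jumping over to sliding, and their first question concerned bounded treewidth. For dominating sets, the corresponding sliding problem is $\mathsf{XL}$-complete~\cite{tape}.

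Our main result determines, up to a constant factor in the exponent, how far \TS\ can be compressed on these graphs. The notation $O_t$ hides factors that depend only on $t$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following holds for \TS\ on graphs of treewidth at most $t$.
\begin{enumerate}
\item[(a)] For all sufficiently large $t$, there is no compression of size $O_t(k^{ct^2})$ unless $\collapse$.
\item[(b)] For all $t\ge1$, there is a kernel of size $O_t(k^{Ct^2})$.
\end{enumerate}
\end{theorem}

So the question of~\cite{BBM} has a positive answer, but the analogy with jumping breaks down: the exponent is $1$ for jumping and $\Theta(t^2)$ for sliding. Under the same assumption, part (a) rules out a polynomial kernel for the parameter $k+t$. It also rules out kernels on $K_t$-minor-free graphs whose degree is independent of $t$, and hence the sliding version of the conjecture of~\cite{BDP}. On classes of bounded expansion the gap between the two problems is superpolynomial.

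\begin{theorem}\label{thm:be}
There is a class of bounded expansion on which \TS\ has no polynomial compression unless $\collapse$.
\end{theorem}

In particular, the polynomial kernels for jumping on nowhere dense, degenerate and biclique-free classes have no sliding counterpart.

\paragraph{Airlocks.}
To prove a kernel lower bound, we must combine many instances while using few tokens. Most of the instances are then empty, and a token that enters one of them can move freely and wreck the construction. Our \emph{airlock} keeps a part of the graph shut until a maximum independent set of a prescribed subgraph has been filled with tokens. It needs only three tokens of its own.

The tokens loaded in this way can select a branch of a tree, or form the initial position of a whole subinstance with airlocks of its own. Selecting one of $s^d$ subinstances takes $O(ds)$ tokens. It costs $O(d)$ in width, but only three of the added vertices are adjacent to the interior of a subinstance. The construction can therefore be nested $d$ times at treewidth $O(d)$, which gives the exponent $d^2$.

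Blocking a vertex with two tokens is a standard device, and token counts also control the interlocks of~\cite{MS}. Kernels whose degree must grow with a width bound were previously known for minor-deletion problems~\cite{GJLS}.

\paragraph{Parking tokens.}
For the upper bound we keep the graph fixed and shrink the set of vertices on which tokens may stop. Tokens that come near a discarded vertex are parked on copies of that vertex. These copies play the role of the black holes of~\cite{BBM}, and, as in that paper, we find them by comparing types of components. We also use ideas from the work on jumping: sunflowers~\cite{LMPRS}, rerouting between the first and last use of a set~\cite{IKO}, and enlarging a set of distinguished vertices in rounds~\cite{BMP,BDP}. We show that $O(t)$ rounds suffice, each costing a factor $k^{O(t)}$.

\paragraph{Further work.}
We have not optimized $c$ or $C$. Our upper bound uses small separators, whereas the lower bound applies to all minor-free classes. The nested construction also uses the branching of a tree decomposition.

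\begin{question}
Is $\Theta(t^2)$ also the optimal kernel exponent on $K_t$-minor-free graphs?
\end{question}

\begin{question}
Does the exponent drop to $O(t)$ on graphs of pathwidth $t$?
\end{question}

\paragraph{Organization of the paper.}
Section~\ref{sec:parking} develops the parking argument for arbitrary graphs, and Section~\ref{sec:tw} derives Theorem~\ref{thm:main}(b). Section~\ref{sec:airlock} introduces airlocks. Sections~\ref{sec:lower} and~\ref{sec:be} use them to prove Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:be}. The last three sections do not depend on Sections~\ref{sec:parking} and~\ref{sec:tw}.

\section{Preliminaries}

Graphs are finite and simple. For a vertex set $P$, we write $N(P)$ for the set of vertices outside $P$ with a neighbor in $P$, and $N[P]=P\cup N(P)$. A vertex or path \emph{touches} $P$ if it meets $N[P]$. Two sets are \emph{complete} to each other if all edges between them are present. \emph{Twins} are nonadjacent vertices with the same neighbors. Two tokens on twins can never move.

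A \emph{configuration} is the independent set occupied by the tokens. In a \emph{trip} from a configuration $I$, the token on some $v\in I$ follows a path of $G-N[I\setminus\{v\}]$ while the others stay in place. A set $Z\supseteq\Is\cup\It$ is \emph{sufficient} if either $\It$ is unreachable from $\Is$, or it is reachable by trips between configurations contained in $Z$. The paths of these trips may leave $Z$. The set $V(G)$ is sufficient, and so is every superset of a sufficient set. For the upper bound we assume $k\ge2$.

\paragraph{Tree decompositions.}
A graph of treewidth at most $t$ has an orientation with out-degree at most $t$. A rooted binary tree decomposition of width at most $t$ can be found in time $O_t(|V(G)|)$~\cite{Bodlaender}. Put $b=2t+2$. For a set $\cS$ of nodes, let $X(\cS)$ be the union of their bags. Call $\cS$ \emph{closed} if it is nonempty and closed under lowest common ancestors. We use three standard facts (see~\cite{FLMS} for the closure).
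\begin{enumerate}
\item[(D1)] Every nonempty set of nodes lies in a closed set at most twice as large.
\item[(D2)] If $\cS$ is closed, deleting it leaves at most $2|\cS|+1$ subtrees, each adjacent to at most two nodes of $\cS$. Hence every component of $G-X(\cS)$ has at most $b$ neighbors, and only $O_t(|\cS|)$ sets occur as such neighborhoods.
\item[(D3)] For every vertex set $Z$ and integer $n\ge1$, one can greedily find a set $\cS$ of at most $n$ nodes such that each component of $G-X(\cS)$ contains at most $|Z|/n$ vertices of $Z$.
\end{enumerate}

\paragraph{Sunflowers.}
Consider a family of tuples of the same length, with repetitions allowed. A \emph{sunflower} with \emph{core} $\gamma$, where $\gamma$ is a set of positions, is a subfamily whose members agree on $\gamma$ and have pairwise disjoint sets of entries outside $\gamma$. We need the following variant of the Erd\H os--Rado argument.

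\begin{lemma}\label{lem:sun}
Given tuples of length $\ell$ and integers $m,M\ge1$, one can mark in polynomial time at most $Mm(m\ell^2+1)^\ell$ of them so that the following holds. For each unmarked member there are $M$ disjoint sunflowers of $m$ marked members each, all with the same core $\gamma$, that agree with it on $\gamma$.
\end{lemma}

\begin{proof}
We recurse on a subfamily whose members agree on $\gamma$, starting with $\gamma=\emptyset$. Greedily build a sunflower with core $\gamma$ until it has $m$ members or is maximal. Mark its members and remove them. If it has $m$ members, repeat, and stop after $M$ such successes. Otherwise, every remaining member has one of fewer than $m\ell$ values at some position $j\notin\gamma$. Partition the remaining members accordingly into at most $m\ell^2$ groups, and recurse on each with $\gamma\cup\{j\}$. There are at most $(m\ell^2+1)^\ell$ calls, and each marks at most $Mm$ members.
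\end{proof}

In particular, more than $m(m\ell^2+1)^\ell$ tuples always contain a sunflower of size $m$.

\paragraph{Kernels.}
A \emph{compression} of size $f(k)$ is a polynomial-time algorithm that turns an instance into an equivalent instance of some fixed problem, with at most $f(k)$ bits. It is a \emph{kernel} if the output is an instance of the original problem. We use the following results.

\begin{theorem}[\cite{Wrochna}]\label{thm:pspace}
For some constant $t_0$, \TS\ is $\mathsf{PSPACE}$-complete on graphs of treewidth at most $t_0$. By~\cite{MS}, one may take $t_0=2$.
\end{theorem}

\begin{theorem}[\cite{BJK,DvM}]\label{thm:comp}
Let $D\ge1$ be an integer. Suppose that any $N$ instances of an $\mathsf{NP}$-hard problem, of size at most $n$ and from one class of a polynomial equivalence relation, can be combined in polynomial time into an instance of a problem $\Pi$. Suppose that this instance has parameter $O(N^{1/D}n^{O(1)})$ and is positive exactly when some input is. Then, for every $\varepsilon>0$, the problem $\Pi$ has no compression of size $O(k^{D-\varepsilon})$ unless $\collapse$.
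\end{theorem}

\begin{theorem}[\cite{FS}]\label{thm:sat}
\textsc{CNF-SAT} has no compression of size polynomial in the number of variables unless $\collapse$.
\end{theorem}

\section{Parking tokens}\label{sec:parking}

\subsection{General idea}

We want to avoid stopping on a vertex $z$. Suppose that $z$ has many copies, all adjacent to a set $T\subseteq N(z)$ and far apart in $G-T$. While $T$ holds a token, $z$ is not used. So we may treat each period during which $T$ is empty separately.

We replay such a period, and park on a copy every token that comes too close to $z$ or to the copies. This avoids $z$, but leaves some tokens parked at the end. We then do the same in reverse time, starting from the end of the period. If both sweeps use the same copies, they can be made to meet in the same configuration.

\subsection{Epochs}

Fix a set $Z\supseteq\Is\cup\It$, a vertex $z\in Z\setminus(\Is\cup\It)$ and a set $T\subseteq N(z)\cap Z$. Put $G'=G-T$. Write $I\approx I'$ if $I$ and $I'$ are connected by trips between configurations contained in $Z\setminus\{z\}$.

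Fix a sequence of trips $\Is=I_0,I_1,\dots,I_n=\It$ with all $I_i\subseteq Z$, fix their paths, and label the tokens. Since $T\subseteq Z$, we may split trips so that no path has an internal vertex in $T$. \emph{Trip $i$} is the trip from $I_i$ to $I_{i+1}$, and \emph{time $i$} refers to $I_i$.

An \emph{epoch} is a maximal run $I_p,\dots,I_q$ of configurations disjoint from $T$. Its trips $p,\dots,q-1$ lie in $G'$. Every configuration containing $z$ belongs to an epoch. We make the following definitions for the start of an epoch. Those for its end are obtained by reversing time.

If $p=0$, put $J=\Is$. Otherwise trip $p-1$ moves a token, the \emph{entering token}, from a vertex $x\in T$, and we put $J=I_{p-1}\setminus\{x\}$. Let $Q$ be the component of $z$ in $G'-N[J]$, with $Q=\emptyset$ if $z\in N[J]$. If the entering token goes to a vertex of $Q$, we make it stop on $z$ first and continue inside $Q$. We do this at both ends and reindex. Now the only token of $I_p$ that can touch $Q$ is the entering token, standing on $z$.

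Let $C$ be a component of $G'-N[J]$. No token of $I_p$ lies on $N_{G'}(C)$, because this set is contained in $N(J)$. If some trip of the epoch meets $N_{G'}(C)$, let trip $\tau$ be the first one, and choose a vertex of $N_{G'}(C)$ on its path. We call this vertex the \emph{door} of $C$, and $\tau$ the \emph{door time}.

A vertex set is \emph{linked at time $i$} if it lies in one component of $G'-N[I_i\setminus\{v\}]$ for some $v\in I_i$. Only times in the epoch are considered.

A set $W\subseteq Z\setminus(T\cup\{z\})$ of size $k+2$ \emph{serves the start} if it is complete to $T$, the sets $N_{G'}[w]$ for $w\in W$ are pairwise disjoint, no vertex of $I_p$ touches $W$, and one of the following holds.
\begin{enumerate}
\item[(S1)] We have $p>0$, and there are connected sets $P_w\ni w$ in $G'$, for $w\in W$, such that no vertex of one touches another. Each $P_w$ contains a vertex $f_w\in Z\setminus\{z\}$ not adjacent to $x$. No vertex of $J$ touches these sets, and at time $p$ the entering token touches all of them or none.
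\item[(S2)] $W\subseteq Q$.
\item[(S3)] $Q\ne\emptyset$, and both of the following hold.
\begin{enumerate}
\item[(i)] If trip $i$ of the epoch touches $W$, then $W$ is linked at some time at most $i$.
\item[(ii)] If $Q$ has a door $c$ with door time $\tau$, then for some $y\in N[c]$ the set $W\cup\{y\}$ is linked at some time at most $\tau$.
\end{enumerate}
\end{enumerate}

\subsection{Rerouting an epoch}

The first lemma is the pushing argument for $2$-independent sets used in~\cite{girth,BBM}.

\begin{lemma}\label{lem:push}
Let $P$ be a connected set, and let $W\subseteq P$ have pairwise disjoint closed neighborhoods in $G[P]$. If no token outside $W$ touches $P$, then the tokens on $W$ can be moved to any subset of $W$ of the same size by trips inside $P$ that end in $W$.
\end{lemma}

\begin{proof}
Join two vertices of $W$ if some path of $G[P]$ between them touches no other vertex of $W$. Each vertex of $P$ touches at most one vertex of $W$. So two vertices of $W$ touched consecutively along a path are equal or joined, and the auxiliary graph is connected. A token can make a trip along any auxiliary edge whose other end is empty. Such moves connect all placements of unlabelled tokens on a connected graph: fill or empty a leaf of a spanning tree as required, delete it, and use induction.
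\end{proof}

Let $w_1,\dots,w_k\in W$ be distinct. For a set $\cD$ of tokens, let $[i,\cD]$ be the set obtained from $I_i$ by removing the tokens of $\cD$ and adding $w_1,\dots,w_{|\cD|}$.

\begin{lemma}\label{lem:sweep}
Suppose that $W$ serves the start. There are a vertex $w^*\in W$ and a set $\cA$ of tokens, containing every token that stops on $z$ in the epoch, with the following property. If $w^*\notin\{w_1,\dots,w_k\}$ and $\cD$ contains the token on $z$ at time $p$ (if any), then $[p,\cD]\approx[q,\cD\cup\cA]$.
\end{lemma}

\begin{proof}
We replay the epoch with a set of \emph{live} tokens. Initially every token is live, except for a token on $z$. Live tokens are \emph{retired} according to rules that do not depend on $\cD$, and only live tokens perform their trips. Let $\cA$ be the set of tokens that are not live at the end.

In the sequence we construct, live tokens outside $\cD$ have the same positions as in the epoch. All other tokens are \emph{parked} on an initial segment of $w_1,\dots,w_k$. It suffices to show that a token can be parked when it retires, and that no trip of a live token touches $W$ or ends on $z$. If a retiring token is in $\cD$, it is already parked.

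\emph{Suppose that (S1) holds.} Choose $w^*$ arbitrarily and put $P=\{x\}\cup\bigcup_wP_w$. If no live token touches $P$, the parked tokens can be rearranged freely on $W$. Indeed, move all but one of them to their vertices $f_w$. The remaining one can then pass through $x$ to any $w$ for which $P_w$ is empty.

At time $p$, only the entering token can touch $P$. If it does and is live, we retire it. If it touches all the sets $P_w$, it enters an empty one and goes to $w$. Otherwise it touches none of them and is adjacent to $x$. The parked tokens then go to their vertices $f_w$, and it passes through $x$ to some $w$ with $P_w$ empty.

From now on, we retire a token just before a trip that would touch $P$. So no live token touches $P$. Let $v$ be the first vertex of that trip touching $P$.
\begin{itemize}
\item If $v$ touches some $P_w$, choose $w$ so that $v$ touches no vertex of $W\setminus\{w\}$. This is possible because $v$ touches at most one vertex of $W$. Arrange the parked tokens on $W\setminus\{w\}$, and send the retiring token through $v$ and $P_w$ to $w$.
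\item Otherwise $v$ is adjacent to $x$. Move the parked tokens to their vertices $f_w$, and send the retiring token through $v$ and $x$ to some $w$ with $P_w$ empty.
\end{itemize}
After each retirement we restore the initial segment. No trip of a live token touches $P$, which contains $W$ and the neighbor $x$ of $z$.

\emph{Suppose that (S2) or (S3) holds.} Let $L$ denote the current set of positions of the live tokens. At each time, before the next trip, we apply the following rule exhaustively:
\begin{center}
retire the token on $v\in L$ if $W\cup\{v\}$ lies in one component of $G'-N[L\setminus\{v\}]$.
\end{center}
If a component of $G'-N[L]$ contains $W$, call it the \emph{pool}. We make two observations.

First, the pool exists after any retirement, and once it exists no trip of a live token touches it. Otherwise that token would have been retired. Hence the pool only grows.

Second, if a set containing $W$ is linked at time $i$, then it lies in the pool once the rule has been applied at time $i$. Indeed, it lies in a component of $G'-N[L\setminus\{v\}]$ for some $v$. If $v\notin L$, this component is the pool. If $v\in L$, then $v$ lies in a different component of that graph, so it does not touch this one, which is again the pool.

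Consider a token retiring from $v$. Take a shortest path from $v$ to $W$ in $G'-N[L\setminus\{v\}]$, and let $w$ be its end. Only its last two vertices can touch $W$, and they lie in $N_{G'}[w]$. So the path touches no other vertex of $W$. If the pool already exists, we empty $w$ using Lemma~\ref{lem:push}. If it does not, this is the first retirement, and we define $w^*=w$, so that $w$ is empty. (If this never happens, $w^*$ is arbitrary.) The token goes to $w$, and Lemma~\ref{lem:push} restores the initial segment.

Under (S2), the pool contains $Q\supseteq W\cup\{z\}$ from time $p$ on, and we are done. Under (S3), condition (i) and the two observations show that no trip of a live token touches $W$. No live token touches $Q$ up to its door time, or at all if $Q$ has no door. Suppose that it has a door $c$ with door time $\tau$. By (ii), the pool contains a vertex of $N[c]$ before trip $\tau$. That trip passes through $c$, so its token is not live, and no other token touches $c$. Hence $Q\cup\{c\}$ lies in the pool from then on. In all cases no trip of a live token ends on $z$.
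\end{proof}

\begin{lemma}\label{lem:reroute}
If every epoch has a set that serves both its start and its end, then $\Is\approx\It$.
\end{lemma}

\begin{proof}
Fix an epoch and such a set $W$. Lemma~\ref{lem:sweep} gives a set $\cA$ for the start and a set $\cA'$ for the end. As $|W|=k+2$, we can choose $w_1,\dots,w_k$ to avoid both exceptional vertices. Let $\cD_p$ and $\cD_q$ consist of the token on $z$, if any, at times $p$ and $q$. Both sets lie in $\cA\cap\cA'$. Alternating the two sweeps gives
\begin{align*}
[p,\cD_p]&\approx[q,\cA]\approx[p,\cA\cup\cA']\approx[q,\cA\cup\cA'],\\
[q,\cD_q]&\approx[p,\cA']\approx[q,\cA\cup\cA'].
\end{align*}
If $p=0$, then $[p,\cD_p]=\Is$. Otherwise $I_{p-1}\approx[p,\cD_p]$: if the entering token was going to $z$, it slides from $x$ to $w_1$ instead. The same holds at the end. So every epoch can be bypassed without stopping on $z$.
\end{proof}

\section{Graphs of bounded treewidth}\label{sec:tw}

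Let $G$ have treewidth at most $t$, and let $Z$ be sufficient. We show how to shrink $Z$ when it is large. Put
\[
m=4k+1,\qquad m'=k+2+2k(t+1),\qquad M=2k+3+m'\bigl(m'(2t+4)^2+1\bigr)^{2t+4},
\]
and let $h=7(b+1)$. An integer $\lambda$ will be fixed in Lemma~\ref{lem:small}.

\subsection{Levels and types}

Let $\cS_0$ be a closed set of at most $4k$ nodes whose bags cover $\Is\cup\It$. Obtain $\cS_{i+1}$ from $\cS_i$ by adding the nodes given by (D3) for $n=\lambda|\cS_i|$ and then taking the closure. The sets $X_i=X(\cS_i)$, for $0\le i\le h$, are the \emph{levels}.

Fix two consecutive levels $X\subseteq X'$. For $u\notin X'$, let $R(u)$ be its component in $G-X'$, and let $B(u)$ be the neighborhood of its component in $G-X$. For each component $R$ of $G-X'$, fix a tuple $\beta(R)$ that enumerates $N(R)$. The \emph{trace} of a subset or a vertex of $R$ is the set of positions of its neighbors in $\beta(R)$.

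For $O\subseteq X\setminus N(u)$, let $C(u,O)$ be the component of $u$ in $G-X-N(O)$. It depends only on $O\cap B(u)$. For a set $\pi$ of positions disjoint from the trace of $u$, let $C'(u,\pi)$ be the component of $u$ among the vertices of $R(u)$ whose traces are disjoint from $\pi$. The \emph{type} of $u$ records the following.
\begin{enumerate}
\item[(T1)] The set $B(u)$, the trace of $u$, the length of $\beta(R(u))$, and the entries of this tuple that belong to $X$, together with their positions.
\item[(T2)] For each $O\subseteq B(u)\setminus N(u)$: which vertices of $X$ have a neighbor in $C(u,O)$, which are complete to it, and whether it meets $X'$.
\item[(T3)] For each $\pi$: the set of traces of the vertices of $C'(u,\pi)$, and the set of traces of its neighbors outside $X'$.
\end{enumerate}
Types can be computed in polynomial time. Every vertex named in a type belongs to $B(u)$. By (D2), there are therefore $O_t(|\cS_i|)$ types for the pair $(X_i,X_{i+1})$.

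For each pair of consecutive levels and each type, consider the components $R$ that contain a vertex of this type. Choose one such vertex in each as its \emph{representative}. Mark components by applying Lemma~\ref{lem:sun} to their tuples $\beta(R)$, with parameters $m$ and $M$.

Let $K$ consist of $X_h$, the representative $u$ of each marked component for each type for which it was marked, and one vertex of each trace in each of the corresponding sets $C'(u,\pi)$.

\subsection{The reduction rule}

\begin{itemize}
\item Reduction rule: Add $K$ to $Z$. Then delete from $Z$ every vertex that lies neither in $K$ nor in a marked component.
\end{itemize}

\begin{lemma}\label{lem:safe}
The reduction rule is safe: the resulting set is sufficient.
\end{lemma}

\begin{proof}
We may assume that $\It$ is reachable. We delete the vertices one at a time. So let $Z\supseteq K$ be sufficient, and let $z\in Z\setminus K$ lie in no marked component.

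The sets $N(z)\cap X_i$ grow with $i$ and have size at most $b$. Since $h=7(b+1)$, there are eight consecutive levels on which this set is constant. Call it $T$. Then $T\subseteq K\subseteq Z$, so Section~\ref{sec:parking} applies. Fix an epoch. By Lemma~\ref{lem:reroute}, it suffices to find a set serving both of its ends.

\emph{Choosing the levels.} For each of the eight levels $X_i$, consider three statements about the start.
\begin{enumerate}
\item[(1)] $p>0$, and the component of $z$ in $G-X_i-N(J\cap X_i)$ is not complete to $x$.
\item[(2)] $Q$ meets $X_i$.
\item[(3)] $Q$ has a door, and the door lies in $X_i$.
\end{enumerate}
As $i$ grows, (1) can only turn from true to false, and (2) and (3) can only turn from false to true. The same holds for the three statements about the end. So among the seven pairs of consecutive levels there is one, say $(X,X')$, across which none of the six statements changes.

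The component $R(z)$ is unmarked. Lemma~\ref{lem:sun} thus gives a set $U\subseteq K$ of $Mm$ representatives that have the type of $z$ and lie in distinct components. Call the entries of $\beta(R(z))$ at the positions of the common core \emph{core vertices}. We have the following facts.
\begin{enumerate}
\item[(F1)] By (T1), every $u\in U$ satisfies $N(u)\cap X'=T$. So $U$ is complete to $T$, and the sets $N_{G'}[u]\subseteq R(u)$ are pairwise disjoint.
\item[(F2)] A vertex that is not a core vertex touches $R(u)$ for at most $M$ vertices $u\in U$.
\item[(F3)] Subsets of $R(z)$ and $R(u)$ with the same trace are adjacent to the same core vertices. Moreover, every vertex of $X\cap N(R(z))$ is a core vertex, since by (T1) it has the same position in all the tuples.
\end{enumerate}
To \emph{clean} $U$ at time $i$ is to delete every $u$ for which $R(u)$ is touched by a vertex of $I_i$ that is not a core vertex. By (F2), this deletes at most $kM$ vertices. We clean at times $p$ and $q$, and below we clean at most once more for each end. So at least $M$ vertices will survive. By (F1), no vertex of $I_p\cup I_q$ touches a survivor. We now treat the start. The end is treated in the same way.

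\emph{Case 1: statement (1) is true.} Let $\pi$ be the set of positions of $J$ in $\beta(R(z))$. By statement (1) at level $X'$, the set $C'(z,\pi)$ contains a non-neighbor of $x$. Put $P_u=C'(u,\pi)$. By (T1) and (T3), each $P_u$ contains a non-neighbor $f_u\in K$ of $x$ and has the same trace as $C'(z,\pi)$. No core vertex in $J$ touches $P_u$, and every core vertex touches all the sets $P_u$ or none. After cleaning, the other tokens of $I_p$ touch none of them. So every set of $k+2$ survivors satisfies (S1).

In the remaining cases statement (1) is false. Put $C_u=C(u,J\cap X)$ for $u\in U\cup\{z\}$. We claim that no $v\in J$ touches $C_u$. This is clear if $v\in X$, which covers the case $p=0$. Otherwise $v$ lies outside $X\cup N(J\cap X)$, so if it touched $C_u$ it would belong to $C_u$. But $C_u$ is complete to $x$ by (T2), whereas $v$ is not adjacent to $x$. This proves the claim.

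Note also that every neighbor of $C_u$ outside $X$ lies in $N(J\cap X)$, and that all the sets $C_u$ have the same neighbors in $X$.

\emph{Case 2: statement (1) is false and statement (2) is true.} We have $C_z\subseteq Q$, and $Q$ meets $X$. So $C_z$ has a neighbor in $Q\cap X$. This vertex has a neighbor in every $C_u$. Hence $U\subseteq Q$, and (S2) holds.

\emph{Case 3: statements (1) and (2) are false.} Now $Q=C_z\subseteq R(z)$, and all its neighbors lie in $T\cup N(J)$. By (T2), each $C_u$ is likewise a component of $G'-N[J]$ contained in $R(u)$. So $C_u=C'(u,\pi)$, where $\pi$ is the set of positions of $J\cap X$. By (T1), this set $\pi$ is the same for $z$ and for all $u\in U$. By (T3), $C_u$ has the trace of $Q$.

We establish (S3)(ii). Suppose that $Q$ has a door $c$ with door time $\tau$. At times $p,\dots,\tau$, no token lies on $N(Q)$. By (F3), no token on a core vertex then touches any $C_u$. As statement (3) does not change, either $c\in X$ or $c\notin X'$.
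\begin{itemize}
\item If $c\in X$, it has a neighbor in every $C_u$. Clean $U$ at time $\tau$. At that time only the token about to move can touch $c$, so $U\cup\{c\}$ is linked.
\item If $c\notin X'$, then $c\in R(z)$ and $c$ has a neighbor in $J\cap X$. Let $\Lambda$ be the set of core vertices adjacent to $c$. By (F3), it holds at least one token at time $p$. It holds at most one at time $\tau$. So at some time $\sigma\le\tau$ it holds exactly one, say on $y$. Clean $U$ at time $\sigma$. By (T3), each $C_u$ has a neighbor $c_u\in R(u)$ with the trace of $c$. The vertex $y$ is adjacent to $c_u$, and no other vertex of $I_\sigma$ touches $C_u\cup\{c_u\}$. So $U\cup\{y\}$ is linked at time $\sigma$.
\end{itemize}

\emph{Choosing $W$.} Everything proved so far passes to subsets of $U$. It remains to obtain (S3)(i) for each end that is in Case~3. If there is no such end, any $k+2$ survivors will do.

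Suppose that the start is in Case~3. At time $p$ no token touches $C_u$, for any survivor $u$. So no trip touches $C_u$ before its door time. If $k+2$ of these components have no door, let $W$ consist of their representatives. No trip of the epoch touches this set, so (S3)(i) holds at both ends. Otherwise, delete the at most $k+1$ vertices $u$ for which $C_u$ has no door. Do the same for the end if it is in Case~3.

Orient $G$ with out-degree at most $t$. For each remaining $u$ and each end in Case~3, form a tuple of length $t+2$. It lists the door $d_u$ of $C_u$, a neighbor $y_u\in J$ of $d_u$, and the out-neighbors of $d_u$, padded with repetitions of $y_u$. Concatenate these tuples if there are two. By the choice of $M$, the resulting tuples contain a sunflower indexed by a set $U'$ of size $m'$.

Consider again the start, assuming it is in Case~3. Let $\tau^*$ be the smallest door time of a component $C_u$ with $u\in U'$. We claim that a subset of $U'$ missing at most $k(t+1)$ vertices is linked at some time at most $\tau^*$. If the position of $d_u$ is in the core, all these components have the same door, and $U'$ is linked at time $\tau^*$.

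Otherwise the doors are distinct. Let $\Lambda'$ be the set of entries at core positions in the part of the tuples that belongs to the start. Each vertex of $\Lambda'$ is adjacent to all the doors. Since $m'>k\ge|J|$, the position of $y_u$ is in the core. So $\Lambda'$ holds at least one token at time $p$, and it holds at most one at time $\tau^*$. Choose a time at most $\tau^*$ at which it holds exactly one.

At this time, no token lies on a door or touches one of the components. A token outside $\Lambda'$ is an out-neighbor of at most one door, by the sunflower property, and has at most $t$ doors as out-neighbors. The token on $\Lambda'$ is adjacent to all the remaining doors, which proves the claim.

Delete the at most $k(t+1)$ exceptions for each end. At least $k+2$ vertices of $U'$ remain, and any $k+2$ of them serve both ends.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{lem:small}
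A sufficient set of size $O_t(k^{O(t^2)})$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For the pair $(X_i,X_{i+1})$, at most $\mu|\cS_i|$ components are marked, where
\[
\mu=O_t\bigl(Mm(mb^2+1)^b\bigr)=O_t(k^{O(t)}).
\]
Each of them contains at most $|Z|/(\lambda|\cS_i|)$ vertices of $Z$. Take $\lambda=2h\mu$. All marked components together then contain at most $|Z|/2$ vertices of $Z$.

We have $|\cS_h|\le4k(2\lambda+2)^h$ and $h=O(t)$. Hence $|K|\le\kappa$ for some $\kappa=O_t(k^{O(t^2)})$ that does not depend on $Z$. The rule produces a sufficient set of size at most $\kappa+|Z|/2$. Start with $Z=V(G)$ and apply it until $|Z|\le4\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Forests can be solved directly~\cite{trees}, so let $t\ge2$. Enlarge the set $Z$ of Lemma~\ref{lem:small} to $X=X(\cS)$, where $\cS$ is closed and $|\cS|\le2|Z|$.

List all the sets $N(P)\cap X$, where $P$ is a connected subset of $V(G)\setminus X$. By (D2), the list has $O_t(|Z|)$ members, each of size at most $b$. To compute it, take each component $R$ of $G-X$ and each $S\subseteq N(R)$, and inspect the components of $G[R]-N(N(R)\setminus S)$.

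Split every trip at its vertices in $X$. Each piece is an edge of $G[X]$ or a path with interior outside $X$. Since $X$ is sufficient, the instance is equivalent to the following game on the independent $k$-subsets of $G[X]$. A token may move from $v$ to $v'$ if $vv'$ is an edge, or if some listed set contains $v$ and $v'$ and no other token.

This game has a description of size $O_t(k^{O(t^2)})$, and reachability in such games is in $\mathsf{PSPACE}$. Theorem~\ref{thm:pspace} turns it into an instance of \TS\ of treewidth at most two. The size grows by a polynomial whose degree does not depend on $t$.
\end{proof}

\section{Airlocks}\label{sec:airlock}

In our reductions, a stray token may enter a part of the graph where it does not belong. We therefore use a goal that additional tokens cannot help to reach. A \emph{clearing instance} is a triple $(G,I,\Gamma)$, where $I$ is a configuration and $\Gamma\subseteq V(G)$. It is \emph{positive} if some configuration reachable from $I$ is disjoint from $\Gamma$. An instance $(G,\Is,\It)$ of \TS\ is equivalent to $(G,\Is,V(G)\setminus\It)$. The converse translation is also cheap.

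\begin{lemma}\label{lem:clear}
A clearing instance can be turned into an equivalent instance of \TS\ by adding one token and one vertex $g$ with two pendant neighbors.
\end{lemma}

\begin{proof}
Make $g$ complete to $\Gamma$, and call its pendant neighbors $g'$ and $g''$. We ask whether $I\cup\{g''\}$ is reachable from $I\cup\{g'\}$. If $\Gamma$ can be cleared, we clear it, move the new token through $g$ to $g''$, and undo the other moves. Conversely, some token must enter $g$. The first one to do so comes from $g'$. Until then the other tokens have moved inside $G$, and at that moment they avoid $\Gamma$.
\end{proof}

Let $H$ be a graph whose vertex set is partitioned into sets $A$, $I$, $D$ and $B$, some of which may be empty. Assume that $I$ is independent and has no neighbor in $A$, and that every vertex of $B$ has at least two neighbors in $I$. Let $r$ be the independence number of $H[A]$. We obtain $H^+$ by adding an \emph{airlock}, which consists of the following.
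\begin{itemize}
\item A \emph{center} $e$ and $r$ \emph{homes}.
\item For every vertex $v$ that is a home or belongs to $A$, a \emph{leg} adjacent to $e$ and $v$. We also allow spare legs, which are adjacent to $e$ and to no such $v$. Let $E$ be the set of the center, the homes and the legs.
\item Sets $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$ with the three edges $x_iy_i$. The set $X$ is complete to $D$, and $Y$ is complete to $E$.
\end{itemize}
The initial configuration $I^+$ consists of $I$, $X$ and the homes. Let $\cR$ be the family of configurations reachable in $H$ from some $I\cup S$, where $S$ is a maximum independent set of $H[A]$.

\begin{lemma}\label{lem:airlock}
Suppose that every member of $\cR$ with at most one vertex in $D$ contains a neighbor of each vertex of $B$. Then the following holds in $H^+$.
\begin{enumerate}
\item[(a)] For every $C\in\cR$, the configuration $C\cup Y$ is reachable from $I^+$.
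\item[(b)] Every configuration reachable from $I^+$ has at least two tokens on $X\cup Y$. Moreover, it contains a member of $\cR$, or it contains $I$ and a vertex of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $C$ be reachable from $I\cup S$. Send the tokens from the homes to $S$ through the legs and the center, one at a time. Now $E$ is empty, and we slide each token from $x_i$ to $y_i$. As $Y$ has no neighbor in $H$, the other tokens can proceed to $C$.

For (b), call a configuration with $|I|+r+3$ tokens
\begin{itemize}
\item \emph{shut} if it contains $I$, at least two vertices of $X$, and none of $Y$;
\item \emph{open} if it contains a member of $\cR$, at least two vertices of $Y$, and none of $X$;
\item \emph{mixed} if it meets both $X$ and $Y$ and avoids $B$.
\end{itemize}
A mixed configuration also avoids $D$ and $E$. The sets $I$, $A$ and $X\cup Y$ can hold at most $|I|$, $r$ and $3$ tokens, respectively. So a mixed configuration consists of $I$, a maximum independent set of $H[A]$, and exactly three vertices of $X\cup Y$. In particular, it contains a member of $\cR$.

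All three kinds satisfy (b), and $I^+$ is shut. We show that a slide from a configuration of one of these kinds leads to another.

In a shut configuration, each vertex of $D\cup B$ is adjacent to two tokens and cannot be entered. So the tokens on $I$ cannot move, and those on $X$ can move only to $Y$. A slide into $Y$ gives a mixed configuration. Any other slide gives a shut one.

In a mixed configuration, $B$ cannot be entered. A token outside $X\cup Y$ cannot enter $D\cup E$, so it can move only within $A$, and the result is mixed. Consider a slide by a token on $X\cup Y$. If both $X$ and $Y$ are still occupied afterwards, the result is mixed. Otherwise one of them holds at least two tokens, and the result is shut or open.

In an open configuration, $E$ is empty and cannot be entered. A slide that does not end in $X$ therefore takes place in $H$. It either leaves the member of $\cR$ unchanged or is a valid slide from that member, so the result is open. After a slide into $X$, both $X$ and $Y$ are occupied and $D$ is empty. So $D$ held at most one token before the slide. By the hypothesis, $B$ was then empty, and the result is mixed.
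\end{proof}

The set $B$ need not be adjacent to $X$. This exemption is what keeps the treewidth small in the next section.

\section{The lower bound for bounded treewidth}\label{sec:lower}

Fix integers $d\ge1$ and $s\ge2$. We first combine $s^d$ clearing instances $(G_\ell,I_\ell,\Gamma_\ell)$, each with $k$ tokens. They are indexed by the leaves $\ell$ of the complete $s$-ary tree of height $d$. Every node counts as its own descendant. We start with the disjoint union of the graphs $G_\ell$, and put
\[
A_\ell=I_\ell\quad\text{for each leaf }\ell,\qquad B=\bigcup_\ell\bigl(V(G_\ell)\setminus I_\ell\bigr).
\]

\paragraph{Selection gadgets.}
For each internal node $v$, take a path $p_1\dots p_{2s-2}$ and replace each of its vertices by two twins. Let $A_v$ be the resulting vertex set. For $1\le i\le s$, the \emph{group} of the $i$th child of $v$ consists of the copies of $p_{2i-2}$ and $p_{2i-1}$, ignoring indices out of range. For every non-root node $w$, make the group of $w$ complete to $A_u$ for all descendants $u$ of $w$.

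A maximum independent set of the gadget consists of both copies of $s-1$ independent vertices of the path. It meets all groups but one. Any group can be the one that is missed: for the $i$th, take $p_1,p_3,\dots,p_{2i-3}$ and $p_{2i},p_{2i+2},\dots,p_{2s-2}$.

\paragraph{Airlocks.}
For $0\le j\le d$, let $A^j$ be the union of the sets $A_v$ over the nodes $v$ of depth $j$. Add an airlock $(E^j,X^j,Y^j)$ with a leg for each vertex of $A^j$. It has $2s-2$ homes if $j<d$, and $k$ homes if $j=d$. As before, $X^j$ is matched to $Y^j$, and $Y^j$ is complete to $E^j$. The remaining edges are as follows.
\begin{itemize}
\item The set $X^d$ is complete to $B$.
\item For $j<i\le d$, the set $X^j$ is complete to $A^i$, to $Y^i$, and to the center and legs of $E^i$.
\end{itemize}
Call the resulting graph $G$. Let $I^j$ consist of the sets $X^i$ and the homes of $E^i$ for all $i\ge j$. Put $\Gamma=X^d\cup\bigcup_\ell\Gamma_\ell$. The \emph{combined instance} is $(G,I^0,\Gamma)$. It has $k+d(2s-2)+3(d+1)$ tokens.

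\begin{lemma}\label{lem:or}
The combined instance is positive if and only if some input is positive.
\end{lemma}

\begin{proof}
For a node $v$ of depth $j$, obtain $F_v$ from $G$ by deleting the airlocks of index less than $j$ and all sets $A_u$ such that $u$ is not a descendant of $v$. We prove two claims by induction from the leaves.
\begin{enumerate}
\item[(i)] Every configuration reachable from $I^j$ in $F_v$ has at least two tokens on $X^d\cup Y^d$.
\item[(ii)] Some such configuration avoids $\Gamma$ if and only if some input below $v$ is positive.
\end{enumerate}
For the root, (ii) is the lemma. In each step, let $H$ be $F_v$ without airlock $j$. Then $F_v=H^+$, where the legs of deleted vertices are spare legs.

Let $v=\ell$ be a leaf. Apply Lemma~\ref{lem:airlock} to the partition $(I_\ell,\emptyset,B,\emptyset)$. Its hypothesis is vacuous, and $\cR$ consists of the configurations reachable from $I_\ell$ in $G_\ell$. Part (b) gives (i). If the input is positive, part (a) clears $\Gamma$. Otherwise, by (b), every reachable configuration meets $X^d$ or $\Gamma_\ell$.

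Now let $j<d$. We use the partition $(A_v,I^{j+1},D,B)$, where $D$ consists of all remaining vertices of $H$. The neighbors of $X^j$ in $H$ are exactly the vertices of $D$, and $Y^d\subseteq D$. The set $I^{j+1}$ is independent, has no neighbor in $A_v$, and contains $X^d$, which is complete to $B$.

Let $S$ be a maximum independent set of $H[A_v]$, and let $w$ be the child whose group it misses. The tokens of $S$ lie on pairs of twins of $H$, so they never move in $H$. The set $N_H[S]$ consists of $A_v$ and of the sets $A_u$ below the other children of $v$. Hence $H-N_H[S]=F_w$. So the members of $\cR$ are exactly the sets $S\cup C$, where $C$ is reachable from $I^{j+1}$ in the corresponding graph $F_w$.

A member of $\cR$ with at most one vertex in $D$ has at most one vertex in $Y^d$. By (i) for $w$, it contains a vertex of $X^d$. So the hypothesis of Lemma~\ref{lem:airlock} holds. By part (b), every reachable configuration contains $I^{j+1}\supseteq X^d$ or a member of $\cR$. This gives (i). It also shows that $\Gamma$ is never cleared if all inputs below $v$ are negative. If some input below a child $w$ is positive, choose $S$ to miss the group of $w$. Then (ii) for $w$ and part (a) clear $\Gamma$.
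\end{proof}

To bound the treewidth under repeated combination, we need a stronger invariant. Put $a=11d+7$. The \emph{width} of a clearing instance $(G,I,\Gamma)$ is the treewidth of the graph obtained from $G$ by adding a clique of size $a$ that is complete to $I$.

\begin{lemma}\label{lem:width}
If all inputs have width at most $\omega$, then the combined instance has width at most $\max\{\omega+3,\,2a+1\}$.
\end{lemma}

\begin{proof}
Let $K$ consist of all the sets $X^j$ and $Y^j$ and all centers, so that $|K|=7(d+1)$. For a node $v$, let $K_v$ be the union of $K$ with the groups of the non-root nodes on the path from the root to $v$. Then $|K_v|\le a$.

Consider a leaf $\ell$. Outside $G_\ell$, a vertex of $I_\ell$ is adjacent only to its leg and to vertices of $K_\ell$. The other vertices of $G_\ell$ have no neighbors outside $G_\ell$ except $X^d$. Take a decomposition witnessing the width of the input, and let $K_\ell$ play the role of the added clique. Add $X^d$ to every bag. The width is now at most $\omega+3$, and for each $u\in I_\ell$ some bag contains $K_\ell\cup\{u\}$.

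For an internal node $v$, take a path of bags, each consisting of $K_v$ and two consecutive twin pairs of $A_v$. For each child $w$, one of these bags contains $K_w$. Attach it to a bag containing $K_w$ in the decomposition built for $w$.

For every node $v$ and every $u\in A_v$, add a pendant bag consisting of $K_v$, $u$ and the leg of $u$. Finally, attach at the root a path of bags, one for each home. Such a bag contains $K$, the new clique of size $a$, the home and its leg. This gives a tree decomposition of $G$ together with the new clique. All bags that do not come from the inputs have size at most $2a+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $d$. Take $N$ instances of \TS\ of treewidth at most $t_0$, an $\mathsf{NP}$-hard problem by Theorem~\ref{thm:pspace}. We may assume that they have the same number $k$ of tokens, as this defines a polynomial equivalence relation. Put $s=\max\{2,\lceil N^{1/d^2}\rceil\}$, and repeat inputs until there are $s^{d^2}$ of them. View them as clearing instances. Their width is at most $t_0+a$.

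Combine them in batches of $s^d$, and repeat this for $d$ rounds. After each round, all instances again have the same number of tokens. At the end one instance remains, and by Lemma~\ref{lem:or} it is positive exactly when some input is. Apply Lemma~\ref{lem:clear} to it. The result has $k+O(d^2s)$ tokens. By Lemma~\ref{lem:width}, its treewidth is at most
\[
\max\{t_0+a,\,2a+1\}+3d+1\le25d+t_0+16.
\]
For fixed $d$ the construction takes polynomial time. By Theorem~\ref{thm:comp}, there is no compression of size $O(k^{d^2-\varepsilon})$ at this treewidth unless $\collapse$. Given a sufficiently large $t$, take $d=\lfloor(t-t_0-16)/25\rfloor$.
\end{proof}

\section{No polynomial kernel for bounded expansion}\label{sec:be}

We use the following characterization~\cite{NO}. A class has bounded expansion if and only if, for each $r$, there is a bound on the minimum degree of every graph that occurs as a subgraph of a member after each of its edges is subdivided at most $r$ times.

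\begin{proof}[Proof of Theorem~\ref{thm:be}]
Let $\varphi$ be a CNF formula with $n$ variables and $m\ge1$ clauses. We build a graph $H$.
\begin{itemize}
\item For each variable, create two pairs of twins, one for each truth value, and make them complete to each other. Let $A$ be the set of these $4n$ vertices.
\item Create vertices $v_0,\dots,v_m$.
\item For each literal of each clause, create a vertex adjacent to the two twins of the truth value that falsifies the literal.
\item Let $N$ be the number of vertices created so far. Join each literal vertex of clause $j$ to $v_{j-1}$ and to $v_j$ by paths with $N$ new internal vertices each.
\end{itemize}
Add an airlock for the partition with this set $A$, with $I=\{v_0\}$ and $B=\emptyset$, and with $D$ consisting of all other vertices. Put $\Gamma=(X\cup I\cup D)\setminus\{v_m\}$.

The maximum independent sets $S$ of $H[A]$ correspond to the truth assignments. Their tokens never move in $H$. The token on $v_0$ can reach $v_m$ in $H-N[S]$ exactly when the assignment satisfies $\varphi$. So if $\varphi$ is satisfiable, Lemma~\ref{lem:airlock}(a) clears $\Gamma$. Otherwise every member of $\cR$ meets $\Gamma$, and so does every reachable configuration, by Lemma~\ref{lem:airlock}(b).

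Lemma~\ref{lem:clear} now gives an instance of \TS\ with $2n+5$ tokens that is equivalent to $\varphi$. By Theorem~\ref{thm:sat}, it remains to show that the graphs obtained in this way form a class of bounded expansion.

Suppose that a graph of minimum degree $\delta\ge11$ occurs in one of them with each edge subdivided at most $r$ times. Delete the eight vertices of $X\cup Y\cup\{e,g\}$. What remains contains such a subdivision of a graph $F$ of minimum degree at least $\delta-8\ge3$. Its branch vertices are among the first $N$ vertices, since all others now have degree at most two.

If $N\le r$, then $\delta-8\le r$. If $N>r$, the subdivision uses none of the long paths. Without these paths, every component has a vertex cover of size at most four, and hence treewidth at most four. So $F$ has a vertex of degree at most four. In both cases $\delta\le8+\max\{r,4\}$, as required.
\end{proof}

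\end{document}
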